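\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[The first relations among kappa classes]{The first relations among kappa classes\\ and uniqueness of the Theta class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every genus the first polynomial relation among the $\kappa$ classes on $\Mb_g$ has degree $2g-1$, so that the vanishing range found by Kazarian and Norbury is optimal. We deduce their conjectured characterisation of the Theta class, in a stronger form. On the moduli space of smooth pointed curves we prove that the $\kappa$ classes are independent up to degree $(g-1)/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

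Let $\Mb_{g,n}$ be the moduli space of stable curves, and put $\chi=2g-2+n>0$. Write $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ for the forgetful map, $\psi_i$ for the cotangent classes, $\lambda_i$ for the Hodge classes and $\kappa_m=\pi_*\psi_{n+1}^{m+1}$. Cohomology has rational coefficients, and a class in $H^{2d}$ is said to have degree $d$. A \emph{relation} on $\Mb_{g,n}$ is a homogeneous element of $\Q[\kappa_1,\kappa_2,\dots]$ which vanishes in $H^*(\Mb_{g,n})$.

\subsection{Known relations}
To a series
\[
f(t)=1+h_1t+h_2t^2+\dots=\exp\Big(-\sum_{i>0}s_it^i\Big)
\]
attach the class $\cK=\exp(\sum s_i\kappa_i)$. Kazarian and Norbury \cite{KN} studied the specialisations $\mathbb K=\sum K_m$ and $\mathbb J=\sum J_m$ of $\cK$, given by $h_k=(-1)^k(2k+1)!!$ and $h_k=(-1)^kk!$ respectively. The following statements were conjectured by them and are now theorems.

Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} proved that $K_m=0$ for $m>\chi$, except when $(m,n)=(3g-3,0)$, and that
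\begin{equation}\label{Ktheta}
K_\chi=\Theta_{g,n}.
\end{equation}
Here $\Theta_{g,n}$ is the class of Norbury \cite{Nor}. It restricts on each boundary divisor to the product of the Theta classes of the factors, and it satisfies $\Theta_{g,n+1}=\psi_{n+1}\pi^*\Theta_{g,n}$. Genlik and Janda \cite{GJ} lifted the relations of \cite{CGG} to the Chow ring.

Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS} proved that $J_m=0$ for $m>\chi$, that $J_\chi=0$ when $n>1$, and that
\begin{equation}\label{Jhodge}
J_{2g-1}=(-1)^{g-1}\lambda_g\lambda_{g-1}\quad\text{on }\Mb_{g,1},
\end{equation}
together with the corresponding formula on $\Mb_g$.

These results produce relations. One assertion in the four conjectures of \cite{KN} goes in the opposite direction and does not follow from them, namely the uniqueness statement in \cite[Conjecture 3]{KN}. To prove it we need to know that there are no relations in lower degree.

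\subsection{The results}

\begin{theorem}\label{sharp}
Let $g\geq1$, and let $P\in\Q[\kappa_1,\kappa_2,\dots]$ be homogeneous of degree $d\leq2g-2+n$.
\begin{enumerate}
\item If $n=0$ and $P$ vanishes on each boundary divisor of $\Mb_g$, then $P$ is the zero polynomial.
\item If $n=1$ and $P$ vanishes on each boundary divisor of $\Mb_{g,1}$, then $P$ is a scalar multiple of $J_{2g-1}$.
\item If $n=2$ and $P$ vanishes on $\Mb_{g,2}$, then $P$ is a scalar multiple of $J_{2g}$.
\end{enumerate}
In particular, the lowest degree of a non-zero relation is $2g-1$ on $\Mb_g$, and $2g$ on $\Mb_{g,1}$ and $\Mb_{g,2}$.
\end{theorem}

Restriction to a boundary divisor always means pull-back by the gluing map. The closest earlier work is that of Pandharipande \cite{Pan}. For $n>0$ he found a basis of the $\kappa$ ring of curves of compact type, which gives independence for $d\leq\chi/2$. Eftekhary and Setayesh \cite{ES} studied the $\kappa$ ring of $\Mb_{g,n}$ in low genus, and in fixed codimension for large $n$. Like these authors, we pair $\kappa$ polynomials with decorated boundary strata. The new step is to expand the pairing around the class $\mathbb J$, where it is triangular up to degree $\chi$.

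\begin{theorem}\label{unique}
Let $g\geq1$ and $(g,n)\neq(2,0)$. Let $\alpha\in H^{2d}(\Mb_{g,n})$ be any class with $d\leq2g-2+n$. Then $\psi_{n+1}\pi^*\alpha$ is a polynomial in $\kappa$ classes if and only if $\alpha$ is a scalar multiple of $\Theta_{g,n}$.
\end{theorem}

The uniqueness conjecture concerns a $\kappa$ polynomial $P$ of degree $2g-2$ on $\Mb_g$ such that $\psi_1\cdots\psi_n\pi^*P$ is a $\kappa$ polynomial for every $n$. It predicts that $P$ is a multiple of $K_{2g-2}$. By Theorem~\ref{unique} this holds in cohomology, and by Theorem~\ref{sharp} it then holds as an identity of polynomials. The hypothesis is needed only for $n=1$ when $g\geq3$, and for $n=2$ when $g=2$. This completes the proof of Conjectures 1--4 of \cite{KN}.

The next result concerns smooth curves. On $\M_g$ the $\kappa$ classes are independent up to degree about $g/3$, at which point the Faber--Zagier relations \cite{PP} begin. With a labeled point, independence persists further.

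\begin{theorem}\label{smooth}
For $g\geq2$ and $n\geq1$, the classes $\kappa_1,\kappa_2,\dots$ and $\psi_2,\dots,\psi_n$ satisfy no non-zero polynomial relation of degree $d\leq(g-1)/2$ in $H^*(\M_{g,n})$.
\end{theorem}

This is consistent with the relations pulled back from $\M_g$, because $\pi^*\kappa_m=\kappa_m-\psi_{n+1}^m$. Since a relation in the Chow ring gives one in cohomology, Theorems~\ref{sharp} and~\ref{smooth} also hold in the Chow ring.

The evidence for the vanishing of $K_m$ in \cite[Theorem 1]{KN} was the vanishing of its intersection numbers with $\psi$ classes. Our last result shows that this property is strictly weaker than vanishing. Let $\mathbb L=\sum L_m$ be the specialisation of $\cK$ at $h_k=(-1)^k(2k+3)!!/3$. It is the member $\mathbb L^{(5,2)}$ of the family in \cite[Section 4.1]{KN}.

\begin{theorem}\label{third}
For every polynomial $Q(\psi_1,\dots,\psi_n)$ of degree less than $g-1$,
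\[
\int_{\Mb_{g,n}}\mathbb L\cdot Q=0.
\]
However $\int_{\Mb_{3,2}}\kappa_1L_7=65/9$, so $L_m$ does not vanish for all $m>\chi$.
\end{theorem}

These results fall short of a description of all relations. We do not determine the ideal of relations above degree $\chi$, and we do not decide the completeness of the Faber--Zagier relations, for which see \cite{Pix}.

Theorems~\ref{sharp}--\ref{third} are proven in Sections~\ref{sec:ind}--\ref{sec:third} respectively.

\section{Independence of kappa classes}\label{sec:ind}

\subsection{Cycles as polynomials}
Give $s_i$ and $h_i$ degree $i$. For a class $\gamma$ of degree $3g-3+n-d$ on $\Mb_{g,n}$, define
\[
F_\gamma=\int_{\Mb_{g,n}}\gamma\cdot\cK\ \in\ \Q[s_1,s_2,\dots]_d .
\]
Up to non-zero factors, its coefficients are the pairings of $\gamma$ with the $\kappa$ monomials. Thus $\Q[s]_d$ is dual to $\Q[\kappa]_d$, and a relation annihilates every $F_\gamma$.

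We use two standard properties \cite{AC}. The class $\kappa_m$ restricts on a boundary stratum to the sum of the classes $\kappa_m$ of the factors, and $\kappa_m=\pi^*\kappa_m+\psi_{n+1}^m$.

\begin{lemma}\label{glue}
Let $\gamma_v\in H^*(\Mb_{g_v,n_v})$, with $n_v\geq1$, for $v=1,\dots,V$. Suppose that
\[
\sum_v(2g_v-2+n_v)=2g-2+n,\qquad 2+\sum_v(n_v-2)\geq n-1 .
\]
Then $\prod_vF_{\gamma_v}=F_\gamma$, where $\gamma$ is the push-forward of $\bigotimes_v\gamma_v$ by a gluing map to $\Mb_{g,n}$.
\end{lemma}

\begin{proof}
The first condition gives $\sum n_v\equiv n\pmod 2$, so the second improves to $\sum n_v\geq2(V-1)+n$. Hence there is a tree on the $V$ vertices in which $v$ has valence at most $n_v$. At least $n$ half-edges are unused, and the excess is even. Make $n$ of them into legs and pair the others. The resulting stable graph is connected, and it has genus $g$ by the first condition. The class $\cK$ restricts to the product of the classes $\cK$ at the vertices.
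\end{proof}

\subsection{Expansion around $\mathbb J$}
For $k,j\geq1$ put
\[
q_k=\int_{\Mb_{1,k}}\cK,\qquad c_j=\int_{\Mb_{j,1}}\psi_1^{j-1}\cK,\qquad b_j=\int_{\Mb_{j,2}}\pi^*(\psi_1^{j-1})\,\cK .
\]
These have degrees $k$, $2j-1$ and $2j$. In each case the degree equals the value of $\chi$ on the moduli space of integration.

By the string equation, the coefficient of $s_k$ in $q_k$ is $\int_{\Mb_{1,k+1}}\psi_{k+1}^{k+1}=1/24$. Hence $\Q[s]=\Q[q_1,q_2,\dots]$. Give $q_k$ \emph{weight} $k-1$. For a monomial $M$ in the $q_k$, write $F\sim M$ if $F$ is a non-zero multiple of $M$ plus terms of strictly higher weight. This notation is compatible with products.

\begin{lemma}\label{leading}
We have $c_j\sim q_1^{2j-1}$ and $b_j\sim q_1^{2j-2}q_2$.
\end{lemma}

\begin{proof}
The push-forward formula of \cite[Section 4.1]{KN} states that $\pi_*J_{m+1}=(\chi-m)J_m$. In genus one it shows that $q_k$ vanishes at $\cK=\mathbb J$ for all $k\geq2$, while $q_1=1/24$ there. So evaluation at $\mathbb J$ detects the coefficient of $q_1^{2j-1}$ in $c_j$. By \eqref{Jhodge} and \cite[Theorem 1]{FP}, the value of $c_j$ is
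\[
(-1)^{j-1}\int_{\Mb_{j,1}}\lambda_j\lambda_{j-1}\psi_1^{j-1}=\frac{1}{2^{2j-1}(2j-1)!!}\cdot\frac{B_{2j}}{2j}\neq0 .
\]
This proves the first assertion.

For the second, write $1/f=\sum\bar h_it^i$. Since $\cK=\pi^*\cK/f(\psi_{n+1})$, we have
\begin{equation}\label{push}
\pi_*\cK=\cK\cdot\Big(\chi\bar h_1+\sum_{i>0}\bar h_{i+1}\kappa_i\Big).
\end{equation}
Suppose that $F_\gamma$ has degree $\chi$. Then \eqref{push} gives $F_{\pi^*\gamma}=DF_\gamma$, where
\[
D=\sum_{i>0}\big(i\,\bar h_1s_i+\bar h_{i+1}\big)\frac{\partial}{\partial s_i}
\]
is a derivation which does not depend on $(g,n)$. In particular $Dq_k=q_{k+1}$ and $Dc_j=b_j$. So $D$ raises weight by exactly one, and the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write a monomial of degree $d\leq\chi$ as
\[
M=q_1^a\,q_{\mu_1}\cdots q_{\mu_r},\qquad\mu_i\geq2 .
\]
We associate to $M$ the following vertices.
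\begin{itemize}
\item For each $i$, a vertex $\Mb_{1,\mu_i}$, which contributes $q_{\mu_i}$.
\item If $a$ is odd, one univalent vertex contributing $c_{(a+1)/2}$.
\item If $a$ is even and positive, two univalent vertices contributing $c_1c_{a/2}$.
\item Finally $\chi-d$ vertices $\Mb_{0,3}$, each contributing $1$.
\end{itemize}
By Lemma~\ref{leading}, the product $F_M$ of the contributions satisfies $F_M\sim M$. The first condition of Lemma~\ref{glue} holds by construction. If $\epsilon\leq2$ is the number of univalent vertices, the second condition reads
\begin{equation}\label{count}
(2-\epsilon)+\sum_i(\mu_i-2)+(\chi-d)\geq n-1 .
\end{equation}
Every summand on the left is non-negative.

For $n\leq1$, condition \eqref{count} always holds. By triangularity the $F_M$ form a basis of $\Q[s]_d$, so there is no relation of degree $d$. For $n=0$ each of the graphs has an edge, so each $F_M$ comes from a cycle on the boundary. This proves (1).

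For $n=1$ the only graph without an edge belongs to $M=q_1^{2g-1}$. Hence the polynomials vanishing on the boundary form a space which is zero for $d<2g-1$ and at most one-dimensional for $d=2g-1$. It contains $J_{2g-1}$, because $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\Mb_{g,1}$. This proves (2).

For $n=2$, condition \eqref{count} fails only when $d=2g$ and $M=q_1^aq_2^r$ with $a$ even and positive. If $r\geq1$, we instead take
\[
F_M=b_{a/2+1}\,q_2^{r-1}\sim M .
\]
All the vertices are now bivalent, so Lemma~\ref{glue} applies. The only monomial not obtained is $q_1^{2g}$. Hence there is no relation for $d<2g$, and at most one up to scale for $d=2g$. The polynomial $J_{2g}$ is a relation by \cite{ABDKS}. This proves (3).

Each $J_m$ is a non-zero polynomial, since it contains $\kappa_1^m/m!$. So the relations $J_{2g-1}$ on $\Mb_g$, and $J_{2g}$ on $\Mb_{g,1}$ and $\Mb_{g,2}$, attain the stated degrees.
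\end{proof}

\section{Uniqueness of the Theta class}\label{sec:unique}

\subsection{Push-forward and restriction properties}
Write $T\alpha=\psi_{n+1}\pi^*\alpha$, and call $\alpha\in H^*(\Mb_{g,n})$ \emph{admissible} if $T\alpha$ is a $\kappa$ polynomial. The admissible classes form a graded subspace $A_{g,n}$, which contains $\Theta_{g,n}$ by \eqref{Ktheta}.

We have $\pi_*T\alpha=\chi\alpha$. So $T$ is injective, and by \eqref{push} an admissible class is itself a $\kappa$ polynomial. Theorem~\ref{sharp}, \eqref{Ktheta} and the injectivity of $T$ also show that $\Theta_{g,n}\neq0$ for $g\geq1$.

Let $\phi_{\rm irr}:\Mb_{g-1,2}\to\Mb_g$ and $\phi_j:\Mb_{j,1}\times\Mb_{g-j,1}\to\Mb_g$ be the gluing maps. On the divisor of $\Mb_{g,1}$ where the new point lies on a given factor, $T\alpha$ restricts to the result of applying $T$ on that factor to the restriction of $\alpha$. A $\kappa$ polynomial restricts to a sum of products of $\kappa$ polynomials. Applying this to each factor in turn gives
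\begin{equation}\label{restrict}
\phi_{\rm irr}^*A_{g,0}\subset A_{g-1,2},\qquad\phi_j^*A_{g,0}\subset A_{j,1}\otimes A_{g-j,1}.
\end{equation}

\begin{lemma}\label{descend}
If $n\geq1$ and $\chi>1$, then $A_{g,n}\subset T(A_{g,n-1})$.
\end{lemma}

\begin{proof}
Let $\alpha\in A_{g,n}$. Let $\pi':\Mb_{g,n+1}\to\Mb_{g,n}$ and $\rho:\Mb_{g,n}\to\Mb_{g,n-1}$ forget the $n$th point. A $\kappa$ polynomial is invariant under permutation of the points, so $T\alpha=\psi_n\pi'^*\alpha$.

We have $\psi_n=\pi^*\psi_n+\Delta$, where $\Delta$ is the divisor on which the last two points collide. The maps $\pi$ and $\pi'$ restrict to the same isomorphism $\Delta\to\Mb_{g,n}$. Moreover $\pi_*\pi'^*=\rho^*\rho_*$, because $\rho$ is flat and $(\pi,\pi')$ maps $\Mb_{g,n+1}$ birationally onto the fibre square of $\rho$. Therefore
\[
\chi\alpha=\pi_*(\psi_n\pi'^*\alpha)=\psi_n\rho^*\rho_*\alpha+\alpha .
\]
Thus $\alpha=T\beta$ for $\beta=\rho_*\alpha/(\chi-1)$. The class $\beta$ is admissible because $\alpha$ is a $\kappa$ polynomial.
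\end{proof}

\subsection{The KdV hierarchy}\label{sec:kdv}
Put $\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g=\int_{\Mb_{g,n}}\cK\prod\psi_i^{a_i}$ and
\[
\mathcal F=\sum_{g,n,a}\frac{\hbar^g}{n!}\langle\tau_{a_1}\cdots\tau_{a_n}\rangle_g\,t_{a_1}\cdots t_{a_n}.
\]
By Manin and Zograf \cite{MZ}, $\mathcal F$ is the Kontsevich--Witten potential with $t_{k+1}$ replaced by $t_{k+1}-h_k$ for $k\geq1$. Denote $\partial/\partial t_0$ by a prime, and put $u=\mathcal F''$, $R_0=1$ and $R_{k+1}=\partial\mathcal F'/\partial t_k$.

By the Witten--Kontsevich theorem \cite{Wit,Kon}, the $R_k$ for $k>0$ are the differential polynomials in $u$ without constant term determined by
\begin{equation}\label{lenard}
(2k+1)R_{k+1}'=2uR_k'+u'R_k+\tfrac{\hbar}{4}R_k''' .
\end{equation}
In particular $R_2=u^2/2+\hbar u''/12$. The genus zero part of $u$ vanishes at $t=0$, so the coefficient of $\hbar^2$ gives $\langle\tau_0\tau_1\rangle_2=q_2^2/2+q_4/12$. This is an identity in $s$. Hence every $\kappa$ polynomial $P$ of degree $4$ satisfies
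\begin{equation}\label{genus2}
\int_{\Mb_{2,2}}\psi_1P=\frac12\int_{\Mb_{1,2}\times\Mb_{1,2}}P+\frac1{12}\int_{\Mb_{1,4}}P,
\end{equation}
where on the right $P$ is restricted to the boundary of $\Mb_{2,2}$.

\begin{proof}[Proof of Theorem~\ref{unique}]
We have seen that $\Theta_{g,n}$ is admissible. We prove the converse by induction on $g$. By Lemma~\ref{descend} and $T\Theta_{g,n}=\Theta_{g,n+1}$, it is enough to treat $(1,1)$, $(2,1)$ and $(g,0)$ for $g\geq3$.

\emph{Genus one.} The group $H^2(\Mb_{1,1})$ is spanned by $\Theta_{1,1}$. The class $1$ is not admissible. Indeed, $T1=\psi_2$ is non-zero and vanishes on $\Delta\cong\Mb_{1,1}$, whereas $\kappa_1$ does not vanish there.

\emph{Genus two.} By Lemma~\ref{descend}, $\alpha=T\beta$ with $\beta\in A_{2,0}$ of degree at most $2$. If the degree is less than $2$, then $\beta$ vanishes on the boundary by \eqref{restrict} and the genus one case. So $\beta=0$ by Theorem~\ref{sharp}(1).

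If the degree is $2$, the same theorem shows that $\beta$ is determined by
\[
a=\int_{\Mb_{1,2}}\phi_{\rm irr}^*\beta,\qquad b=\int_{\Mb_{1,1}\times\Mb_{1,1}}\phi_1^*\beta .
\]
Mumford's formula $\kappa_1=\frac15\delta_0+\frac75\delta_1$ on $\Mb_2$ \cite{Mum} gives $\int\kappa_1\beta=(a+7b)/10$, since both gluing maps have degree two. Apply \eqref{genus2} to the $\kappa$ polynomial $T^2\beta$. Its three integrals equal $3\int\kappa_1\beta$, $b$ and $6a$. Hence
\[
\tfrac3{10}(a+7b)=\tfrac12(a+b),\qquad\text{that is,}\qquad a=8b .
\]
So the possible classes $\beta$ form a space of dimension at most one, and this space contains $\Theta_{2,0}\neq0$.

\emph{Genus $g\geq3$.} By \eqref{restrict} and induction, $\phi_{\rm irr}^*\alpha$ is a multiple of $\Theta_{g-1,2}$. After subtracting a multiple of $\Theta_{g,0}$ we may assume that $\phi_{\rm irr}^*\alpha=0$.

Let $1\leq j\leq g/2$. By induction, $A_{j,1}\otimes A_{g-j,1}$ is zero below degree $2g-2$ and one-dimensional in that degree. So
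\[
\phi_j^*\alpha=c\,\Theta_{j,1}\otimes\Theta_{g-j,1}
\]
for some $c\in\Q$. Restrict further to $\Mb_{j,1}\times\Mb_{g-j-1,3}$, whose map to $\Mb_g$ factors through $\phi_{\rm irr}$. We obtain $c\,\Theta_{j,1}\otimes\Theta_{g-j-1,3}=0$. Since $g-j-1\geq1$, this forces $c=0$. Thus the $\kappa$ polynomial $\alpha$ vanishes on every boundary divisor, and $\alpha=0$ by Theorem~\ref{sharp}(1).
\end{proof}

\section{Kappa classes on smooth curves}\label{sec:smooth}

Following Buryak, Shadrin and Zvonkine \cite{BSZ}, we integrate against
\[
\varepsilon=\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n .
\]
This class vanishes on every boundary divisor of $\Mb_{g,n}$. The factor $\lambda_g\lambda_{g-1}$ vanishes unless the divisor has a rational tail. A rational tail carrying $r$ labeled points has $r-2$ moduli and receives at least $r-1$ of the $\psi$ classes.

Faber's intersection number formula \cite{GP,BS} states that, for $g\geq2$, $k_i\geq1$ and $\sum k_i=g-2+m$,
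\begin{equation}\label{faber}
\int_{\Mb_{g,m}}\lambda_g\lambda_{g-1}\prod_{i=1}^m\psi_i^{k_i}=C_g\,\frac{(2g-3+m)!}{\prod_i(2k_i-1)!!},\qquad C_g\neq0 .
\end{equation}
With $(-1)!!=1$, it remains true when one exponent is zero. This follows from the string equation by induction on $m$, because the numbers $2k_i-1$ at the other points then sum to $2g-3+m$.

Put $m_k=1/(2k+1)!!$ and $y=\sum_{k\geq0}m_kh_k$, where $h_0=1$. Define a linear functional $E$ on the polynomial ring $S=\Q[\kappa_1,\kappa_2,\dots,\psi_2,\dots,\psi_n]$ by
\[
E\Big(\cK\prod_{i\geq2}\psi_i^{b_i}\Big)=y^{-\chi}\prod_{i\geq2}m_{b_i}.
\]
By \cite{MZ}, inserting $\cK$ into an integral amounts to adding $r$ points, each weighted by $-\sum_{k>0}h_k\psi^{k+1}$, dividing by $r!$ and summing over $r$. Now use \eqref{faber} and the identity
\[
\sum_{r\geq0}\frac{(\chi-1+r)!}{r!}(1-y)^r=(\chi-1)!\,y^{-\chi}.
\]
For $P\in S$ homogeneous of degree $g-1-j$, with $j\geq0$, we obtain
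\begin{equation}\label{slack}
\int_{\Mb_{g,n}}\varepsilon\,\psi_1^jP=\frac{C_g(\chi-1)!}{(2j-1)!!}\,E(P).
\end{equation}

\begin{lemma}\label{nondeg}
For every $d$, the form $(P,Q)\mapsto E(PQ)$ is non-degenerate on the space $S_{\leq d}$ of polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
We first check that each Hankel matrix $(m_{a+b})_{0\leq a,b\leq N}$ is invertible. If $(x_a)$ lies in its kernel, then
\[
\sum_{a=0}^Nx_a\prod_{i=a+1}^N(2b+2i+1)
\]
is a polynomial in $b$ of degree at most $N$ which vanishes at $b=0,\dots,N$. So it is zero. The products have distinct degrees, hence every $x_a=0$.

By Gaussian elimination we can therefore write
\[
B(h,\tilde h):=\sum_{a,b\geq0}m_{a+b}h_a\tilde h_b=\sum_{k\geq0}d_k\,l_k(h)\,l_k(\tilde h).
\]
Here $d_0=1$, all $d_k\neq0$, and $l_k(h)$ is $h_k$ plus a linear combination of the $h_i$ with $i>k$.

Introduce series $\varphi_i=\sum_b\varphi_{i,b}\psi_i^b$, with $\varphi_{i,b}$ a variable of degree $b$. The coefficients of the monomials $h_{\mu_1}\cdots h_{\mu_r}\prod_i\varphi_{i,b_i}$ in $\cK\prod_{i\geq2}\varphi_i$ form a homogeneous basis of $S$. Multiplying two classes $\cK$ multiplies their series $f$. So the Gram matrix in this basis has generating series
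\[
B(h,\tilde h)^{-\chi}\prod_{i\geq2}B(\varphi_i,\tilde\varphi_i)=\sum_{\mu,b}w_{\mu,b}\,U_{\mu,b}(h,\varphi)\,U_{\mu,b}(\tilde h,\tilde\varphi).
\]
The sum is over partitions $\mu=(\mu_1,\dots,\mu_r)$ and vectors $b=(b_2,\dots,b_n)$, and the binomial theorem gives
\begin{align*}
w_{\mu,b}&=\binom{-\chi}{r}\frac{r!}{|\mathrm{Aut}\,\mu|}\prod_jd_{\mu_j}\prod_id_{b_i}\neq0,\\
U_{\mu,b}&=l_0(h)^{-\chi-r}\prod_jl_{\mu_j}(h)\prod_il_{b_i}(\varphi_i).
\end{align*}
The series $U_{\mu,b}$ is $h_{\mu_1}\cdots h_{\mu_r}\prod_i\varphi_{i,b_i}$ plus terms of higher degree. Truncating at degree $d$ in each set of variables, we see that the Gram matrix on $S_{\leq d}$ is congruent to the diagonal matrix $(w_{\mu,b})$ by a unitriangular matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $P\in S$ be homogeneous of degree $d\leq(g-1)/2$, and suppose that it vanishes on $\M_{g,n}$. By \cite[Corollaire 8.2.8]{Del}, its class on $\Mb_{g,n}$ is a sum of push-forwards by the gluing maps. Hence $\varepsilon P=0$.

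If $Q\in S$ is homogeneous of degree at most $d$, then $PQ$ has degree at most $g-1$. So \eqref{slack} gives $E(PQ)=0$. By Lemma~\ref{nondeg}, $P=0$.
\end{proof}

\section{Vanishing of intersection numbers for the class $\mathbb L$}\label{sec:third}

Keep the notation of Section~\ref{sec:kdv}. The Gelfand--Dikii resolvent \cite{GD} is
\[
G(z)=\sum_{k\geq0}(-1)^k(2k-1)!!\,R_k\,z^{-k-1/2}.
\]
It satisfies
\begin{equation}\label{resolvent}
G^2(z+2u)+\tfrac\hbar4(2GG''-G'^2)=1 .
\end{equation}
Indeed, the left side is a series of differential polynomials in $u$. It has zero derivative by \eqref{lenard}, and it equals $1$ at $u=0$.

The polynomial $R_k$ is homogeneous of degree $k$ if $\hbar,u,u',\dots$ all have degree one, and its $\hbar^g$ term contains $2g$ derivatives. So each monomial in $t$ and $\hbar$ occurs in only finitely many $R_k$, and we may set $z=1$. From now on write
\[
G=G(1),\qquad H=-2\,\partial_zG(1)=\sum_{k\geq0}(-1)^k(2k+1)!!\,R_k .
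\]
Dividing \eqref{resolvent} by $G(z)^2$ and differentiating in $z$ gives
\begin{equation}\label{painleve}
G-\frac{H}{G^2}+\frac\hbar4\Big(\frac{HG'}{G}-H'\Big)'=0 .
\end{equation}
When $t_2=t_3=\dots=0$, the $t_0$-derivative of the string equation reads
\begin{equation}\label{string}
\sum_{k\geq0}h_kR_{k+1}=t_0+t_1u .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{third}]
Specialise to $\mathbb L$, set $t_i=0$ for $i>0$, and put $X=1-3t_0$. Then \eqref{string} says that $H=X$. Equation \eqref{painleve} determines $G$ order by order in $\hbar$, starting from $G=X^{1/3}$ at $\hbar=0$. For this function $HG'/G=-1$, so it is an exact solution. (It is the familiar algebraic solution of the Painlev\'e III equation of type $D_7$; see \cite{OKSO}.) Now \eqref{resolvent} gives
\begin{equation}\label{solution}
u=\tfrac12\big(X^{-2/3}-1\big)+\tfrac58\hbar X^{-2}.
\end{equation}

Write $\tau_a=\tau_{a_1}\cdots\tau_{a_n}$ and $|a|=\sum a_i$. The derivative $\partial_{t_{a_1}}\cdots\partial_{t_{a_n}}u$ is a polynomial of degree $|a|+1$ in $\hbar,u,u',\dots$. Since \eqref{solution} is linear in $\hbar$, we get $\langle\tau_0^2\tau_a\rangle_g=0$ for $|a|<g-1$.

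It remains to remove the two insertions $\tau_0$. The push-forward formula of \cite[Section 4.1]{KN} is here $\pi_*L_{m+1}=(5\chi-2m)L_m$. Together with the usual comparison of $\psi_i$ and $\pi^*\psi_i$, it gives
\[
\langle\tau_0\tau_a\rangle_g=(4g-4+3n+2|a|)\langle\tau_a\rangle_g+\sum_{a_i>0}\langle\tau_{a_1}\cdots\tau_{a_i-1}\cdots\tau_{a_n}\rangle_g .
\]
The coefficient is positive for $g\geq2$. Induction on $|a|$, applied twice, shows that $\langle\tau_a\rangle_g=0$ for $|a|<g-1$. This is the first assertion.

For the second, apply $\delta=\partial_{s_1}+\frac13(\partial_{t_0}-\partial_{t_1})$ to \eqref{string} and then specialise as above. We have $\delta h_k=-h_{k-1}$ for $k\geq1$, and $3\sum h_kR_{k+2}=G-1+u$. It follows that $\delta H=-G$. Put $\eta=\delta G/G$. The linearisation of \eqref{painleve} is
\[
3X^{1/3}\eta+\tfrac\hbar4(X\eta')'=-X^{-1/3}.
\]
Its unique solution as a series in $\hbar$ is
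\[
\eta=\sum_{g\geq0}e_g\hbar^gX^{-(4g+2)/3},\qquad e_0=-\tfrac13,\quad3e_{g+1}=-(2g+1)^2e_g .
\]
Thus $e_2=-1/3$ and $e_3=25/9$. The linearisation of \eqref{resolvent} is
\[
\delta u=-G^{-2}\eta-\tfrac\hbar4\big(\eta''+G'\eta'/G\big).
\]
Its coefficient of $\hbar^3$ at $X=1$ is $-e_3-30e_2=65/9$. By \eqref{solution}, neither $\partial_{t_0}u$ nor $\partial_{t_1}u=R_2'$ has an $\hbar^3$ term. Hence this coefficient equals $\int_{\Mb_{3,2}}\kappa_1L_7$.
\end{proof}

\end{document}
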